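\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\av}[1]{\langle #1\rangle_z}
\numberwithin{equation}{section}

\begin{document}

\title{All Planar Scalar Correlators of Chern-Simons Vector Models and a Derivation of Large $N$ Bosonization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We sum the planar diagrams of $U(N)_k$ Chern-Simons theory coupled to a fundamental scalar, and of the same theory coupled to a fundamental fermion, for any number of insertions of the scalar singlet operator at arbitrary non-exceptional momenta. In light-cone gauge the Schwinger-Dyson equations of the two theories are solved by one first-order system. It follows that their generating functionals are Legendre transforms of each other. Neither high-spin symmetry nor any other duality is assumed. We also find the correlators in closed form. The connected $n$-point function of the fermionic theory is a finite sum over triangulations of an $n$-gon, and equals $k$ times a polynomial of degree at most $n-1$ in $\tan(\pi N/2k)$. In particular, the 5-point function is a fixed combination of those of the free fermion and the critical boson.
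\end{abstract}

\tableofcontents

\section{Introduction and Summary of Results}

A $U(N)_k$ Chern-Simons gauge field in three dimensions can be coupled either to a massless fundamental scalar $\phi$ or to a massless fundamental fermion $\psi$. Both theories are conformal in the 't~Hooft limit, where $\lambda=N/k$ is held fixed \cite{Giombi,AGY1}. Each has one single-trace scalar operator, $J_b=\phi^\dagger\phi$ or $J_f=\bar\psi\psi$, and a tower of almost conserved currents.

Aharony, Gur-Ari and Yacoby \cite{AGY} summed the planar diagrams for several 2-point and 3-point functions of the scalar theory, with all momenta along one axis. Combining these with the symmetry analysis of Maldacena and Zhiboedov \cite{MZ}, they found the map of parameters under which the fermionic theory should be the Legendre transform of the scalar theory. With the sign fixed in \cite{GY}, and for $k_b>0$, the map is
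\begin{equation}\label{map}
k_f=-k_b\,,\qquad N_f=k_b-N_b\,,\qquad \lambda_f=\lambda_b-1\,.
\end{equation}
Here and below the levels are those of dimensional regularization.

This duality has since passed many tests, involving the thermal free energy \cite{Thermal}, the S-matrix \cite{Smatrix} and line operators \cite{Lines} (see also \cite{Defects}). For local operators, the scalar 4-point function is known \cite{BP,TZ,Yacoby,Li}, as are various 4-point functions with spin \cite{Kalloor,Silva,Kukolj}. Much less is known beyond four points. Yacoby \cite{Yacoby} found a recursion for all $n$-point functions of $J_b$, in the scalar theory and for collinear momenta. A form for higher-point functions was proposed in \cite{Jain} from an ansatz for the high-spin Ward identities, but these identities have not been shown to fix the answer (see \cite{AKK}). Equality of all planar correlators was deduced in \cite{SUSY}, under the assumption that a supersymmetric duality holds.

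In this paper we compute the planar $n$-point functions of $J_b$ and $J_f$ directly, for all $n$ and without aligning the momenta. We use the gauge and the regularization of \cite{AGY,GY}. Momenta are always taken to be non-exceptional, meaning that no proper partial sum of them vanishes. There are three results.

The first is the duality. For every $n$ the planar series converge for $|\lambda_b|<1$ and for $|\lambda_f|<1$. Let $W_b[\sigma]$ and $W_f[m]$ be minus the logarithms of the partition functions, with sources for $J_b$ and $J_f$. When \eqref{map} holds we find, to all orders in the sources,
\begin{equation}\label{legendre}
W_f[m]=\mathop{\mathrm{ext}}_\sigma\left(W_b[\sigma]+\frac{k_b}{4\pi}\int m\sigma\right)
+\frac{k_b}{48\pi}\left(\frac{\lambda_6}{8\pi^2\lambda_b^2}-3\right)\int m^3 ,
\end{equation}
up to a constant. Here $\lambda_6$ is the sextic scalar coupling.

The second result is a closed formula. A planar correlator is a sum over the $(n-1)!$ cyclic orders of the operators. For a given order, draw the momenta as the sides of a polygon with vertices $\bx_1,\dots,\bx_n\in\mathbb R^3$, and set $\bq_{ij}=\bx_j-\bx_i$, $q_{ij}=|\bq_{ij}|$. To a triangle $i<k<j$ and a sign $\epsilon=\pm1$ we assign the complex vector
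\begin{equation}\label{zeta}
\zeta=-\mathbf c+\ii\epsilon\varrho\,\mathbf n\,,
\end{equation}
where $\mathbf c$ is the circumcenter, $\varrho$ is the circumradius, and $\mathbf n$ is the unit vector along $\bq_{ik}\times\bq_{ij}$. In a triangulation of the polygon, each diagonal $i<j$ borders two triangles. Let $\bp'=\zeta+\bx_i$ for the one whose third vertex lies between $i$ and $j$, and $\bp=\zeta+\bx_i$ for the other. Define
\begin{equation}\label{An}
\cA_n(t)=\frac12\sum_{\rm triangulations}\ \sum_{\{\epsilon\}}\ \prod_{\rm triangles}(1+\ii\epsilon t)
\prod_{\rm diagonals}\frac{1}{2q_{ij}}\left(t+\frac{\bq_{ij}\cdot(\bp\times\bp')}{q_{ij}\ \bp\cdot\bp'}\right).
\end{equation}
Then, for $n\ge4$ and generic momenta,
\begin{equation}\label{main}
\langle J_f\cdots J_f\rangle=\frac{(-1)^nk_f}{4\pi}\,(1+t^2)\sum_{\rm orders}\cA_n(t)\,,\qquad
t=-\tan\frac{\pi\lambda_f}{2}=\cot\frac{\pi\lambda_b}{2}\,.
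\end{equation}
The correlators of $J_b$ follow from \eqref{legendre}.

The third result is that $\cA_n(t)/t$ is a polynomial of degree at most $n-4$. Its constant term is the free fermion correlator, and its coefficient of $t^{n-4}$ is the critical boson correlator. These two theories therefore determine the 5-point function at every coupling.

The one-loop polygon integrals of the ungauged scalar model were recently written as a sum over triangulations in \cite{Triang}, using an on-shell recursion of the same type as the one in section \ref{recursion}. We have seen only part of that work, and claim no priority for this structure. Our contribution is its derivation from the planar diagrams at finite Chern-Simons coupling.

In section \ref{models} we write the Schwinger-Dyson equations in the presence of sources, and in section \ref{props} we solve them. Section \ref{correlators} extracts the gauge-invariant correlators. In section \ref{analysis} we deduce \eqref{legendre} and the dependence on the coupling, and compare with known results.

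\section{Chern-Simons Vector Models with Sources}\label{models}

The Euclidean actions are
\begin{align}
S_b&=S_{\rm CS}(k_b)+\int d^3x\left(|D_\mu\phi|^2+\sigma\,\phi^\dagger\phi+\frac{\lambda_6}{3!N_b^2}(\phi^\dagger\phi)^3\right),\notag\\
S_f&=S_{\rm CS}(k_f)+\int d^3x\ \bar\psi\,(\gamma^\mu D_\mu+m)\,\psi\,.
\end{align}
We set $\lambda_6=0$ until section \ref{analysis}, and abbreviate $\lambda=\lambda_b$. In the gauge $A_-=0$ the gluon has no self-interaction, and its only propagator is $G_{+3}=-G_{3+}=4\pi\ii/(kp^+)$ \cite{Giombi,AGY}.

\subsection{Ordered Correlators}\label{notation}

A planar diagram has a single matter loop, so its insertions are cyclically ordered. Between insertions the matter line has momentum $\bp+\bx_i$, where $\bp$ is a loop momentum. We keep track of the order by taking the sources to be strictly upper triangular $n\times n$ matrices, whose $(i,j)$ entry carries momentum $\bq_{ij}$. Propagators and expectation values are then upper triangular. The ordered correlator is $(-1)^{n-1}$ times the coefficient of $\sigma_{12}\sigma_{23}\cdots\sigma_{n-1,n}$ in $\langle J_b\rangle_{1n}$, and similarly for $J_f$. A subscript $0$ will denote the diagonal part of a matrix, and a hat its strictly upper triangular part.

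Let $\ell=p^1+\ii p^2$ and $z=\ii p^3$, and introduce the diagonal matrices
\begin{equation}
x={\rm diag}(x_i^1+\ii x_i^2)\,,\quad \xi={\rm diag}(\ii x_i^3)\,,\quad P=\ell+x\,,\quad Z=z+\xi\,.
\end{equation}
The free inverse scalar propagator is $|P|^2-Z^2$. We write
\begin{equation}
\av{F}=\int\frac{dp^3}{2\pi}F\,,\qquad \cI f=\frac1\pi\int d^2\ell\,f\,,\qquad
(\cC f)(\ell)=\frac1\pi\int d^2\ell'\,\frac{f(\ell')}{\ell-\ell'}\,.
\end{equation}
The $p^3$ integral is symmetric, which agrees with dimensional regularization for our integrands. The other two run over a disc of radius $\Lambda\to\infty$. A dot stands for $\partial/\partial\bar\ell$, so that $(\cC f)^{\displaystyle\cdot}=f$. This identity is the usual way to turn light-cone integral equations into differential equations \cite{Giombi,Smatrix}.

Rescale $A_+$ so that covariant derivatives act by $\bar P\to\bar P+A_+$ and $Z\to Z+A_3$. The gluon propagator and the color factor $-N/2$ then give a single Feynman rule. A gluon that encloses a factor $F$, with $A_+$ at its left end and $A_3$ at its right end, replaces $F$ by $(N/k)\,\cC\av{F}$. Exchanging the ends flips the sign. The overall sign is a choice of orientation, common to both theories. Our choice is opposite to that of \cite{GY}.

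We need two standard estimates. Write $f=\tO(\ell^\nu)$ if $f=O(|\ell|^{\nu+\varepsilon})$ at infinity for every $\varepsilon>0$. Call $f$ \emph{regular} if it is continuous away from the points $P_k=0$, and is $O(|P_k|^{-\varepsilon})$ near them for every $\varepsilon>0$. If $f$ is a sum of regular functions, each divided by at most one $|P_k|$, then
\begin{equation}\label{est}
f=\tO(\ell^{-2})\ \Rightarrow\ \cC f=\tO(\ell^{-1})\,,\qquad
f=\tO(\ell^{-3})\ \Rightarrow\ \cC f=\frac{\cI f}{\ell}+\tO(\ell^{-2})\,,
\end{equation}
and $\cC f$ is regular. The first estimate follows by separating the region $|\ell'-\ell|<|\ell|/2$ from the rest. The second then follows from $\ell\,\cC f=\cI f+\cC(\ell f)$. The singularities of a regular function are too weak to put delta functions in its derivative. A regular function with $\dot f=0$ is therefore entire, and Liouville's theorem applies to it.

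\subsection{The Scalar Equation}

The scalar kinetic operator is
\begin{equation}
|P|^2-Z^2+\sigma-\{Z,A_3\}+\tfrac12\{P,A_+\}-A_3^2\,.
\end{equation}
Let $K(z,\ell)$ be the exact inverse propagator. Every gluon joins an $A_3$ to an $A_+$. The planar skeleton diagrams for $K$ are thus the one-gluon diagram and the three two-loop seagull diagrams of \cite{AGY}. Define
\begin{equation}\label{bdefs}
\rho=\av{K^{-1}}\,,\quad\tilde\rho=\av{zK^{-1}}\,,\quad v=\lambda\,\cC\rho\,,\quad\eta=[x,v]\,,\quad
m=-\lambda\,\cI\hat\rho=-\frac{4\pi}{k_b}\langle J_b\rangle\,.
\end{equation}
For now $m$ is only a name for the last quantity. The vacuum propagator is not corrected \cite{AGY}, so $\rho_0=1/(2|P|)$, $v_0=\lambda|P|/P$ and $\lambda\,\cI\rho=\lambda\Lambda-m$.

Set $\ell_0=\ell$, $\ell_{ab}=\ell_a-\ell_b$, $\int_a=\frac\lambda\pi\int d^2\ell_a$ and $\Gamma_{ab}=\big(\frac12(\ell_a+\ell_b)+x\big)/\ell_{ab}$. Contracting the vertex $\frac12\{P,A_+\}$ with an $A_3$ to its right or to its left gives $u$ or $-u'$, where
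\begin{equation}
u=\int_1\Gamma_{01}\rho(\ell_1)=Pv-\frac\lambda2\cI\rho\,,\qquad
u'=\int_1\rho(\ell_1)\Gamma_{01}=vP-\frac\lambda2\cI\rho\,.
\end{equation}
In the one-gluon diagram the factor $Z$ of $\{Z,A_3\}$ is either outside or inside the loop. These two cases contribute $uZ-Zu'$ and $u\xi-\xi u'+\lambda\,\cC[x,\tilde\rho]$ to $K$. The seagull diagrams contribute
\begin{equation}\label{seagull}
-\int_1\!\int_2\Big(\Gamma_{01}\rho(\ell_1)\rho(\ell_2)\Gamma_{20}+\rho(\ell_1)\Gamma_{12}\rho(\ell_2)\Gamma_{20}+\Gamma_{01}\rho(\ell_1)\Gamma_{12}\rho(\ell_2)\Big)\,.
\end{equation}
By partial fractions, the coefficient of $\rho_{ik}(\ell_1)\rho_{kj}(\ell_2)$ here, including the overall sign, is
\begin{equation}
\frac14+\frac{(x_i-x_k)(\ell_2+x_k)}{\ell_{02}\ell_{21}}-\frac{(x_k-x_j)(\ell_1+x_k)}{\ell_{01}\ell_{12}}-\frac{(x_i-x_k)(x_k-x_j)}{\ell_{01}\ell_{02}}\,.
\end{equation}
For momenta along the third axis only the $\frac14$ remains, as observed by Gur-Ari (see \cite{Yacoby}). This term gives $\frac14(m-\lambda\Lambda)^2$, which the mass and quartic counterterms of \cite{AGY} reduce to $m^2/4$. Collecting everything,
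\begin{equation}\label{B}
\begin{split}
K={}&|P|^2-Z^2+\sigma+z\eta+2(Pv\xi-\xi vP)-[\xi,m]+\frac{m^2}{4}-\eta^2\\
&+\lambda\,\cC\big([x,\tilde\rho]+\eta P\rho-\rho P\eta\big)\,.
\end{split}
\end{equation}
We will see that the last integral converges absolutely.

\subsection{The Fermion Equation}\label{feq}

Take $\gamma^\mu=(-\sigma^2,\sigma^1,\sigma^3)$. The exact inverse propagator has the form
\begin{equation}\label{D}
S^{-1}=\begin{pmatrix}a+Z&-B\\ P&a-Z\end{pmatrix},
\end{equation}
with $a=m$ and $B=\bar P$ at tree level. Indeed, the gluon vertex is $\sigma^3A_3-eA_+$ with $e=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. The only skeleton diagram adds to $S^{-1}$ the matrix
\begin{equation}
-\lambda_f\,\cC\av{\sigma^3Se-eS\sigma^3}=-\lambda_f\,\cC\begin{pmatrix}R&w\\0&R\end{pmatrix},\qquad
R=-\av{S^{21}}\,,\quad w=\av{S^{11}+S^{22}}\,,
\end{equation}
where the superscripts on $S$ are spinor indices. The vacuum solution is $a_0=-\lambda_f|P|$, $B_0=(1-\lambda_f^2)\bar P$ \cite{Giombi}. The source-dependent parts obey
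\begin{equation}\label{F}
\hat a=m-\lambda_f\,\cC\hat R\,,\qquad \hat B=\lambda_f\,\cC\hat w\,.
\end{equation}

The bare expectation value $\langle J_f\rangle=-\frac{N_f}{4\pi}\cI\hat w$ diverges linearly. Corrections of order $1/\Lambda$ to $\hat a$ therefore contribute to it, and we must subtract the divergence before removing the cutoff. Let $\oint$ denote the average over the circle $|\ell|=\Lambda$. At finite cutoff \eqref{F} gives $\oint\hat a=m$ and $\oint\ell\hat B=\lambda_f\cI\hat w$ exactly. With Stokes' theorem,
\begin{equation}\label{subtract}
\lambda_f\,\cI\hat w-2\lambda_f\Lambda m=\oint\big(\ell\hat B-2\lambda_f|\ell|\hat a\big)
=\lambda_f\,\cI\left(\hat w-\frac{\hat a}{|\ell|}+2\lambda_f\frac{|\ell|}{\ell}\hat R\right).
\end{equation}
The term subtracted on the left is the $m^2$ counterterm of \cite{GY}.

At leading order in $1/\ell$ we have $w=2aR/\ell$, so the leading term of the last integrand cancels for arbitrary $\hat a$ and $\hat B$. The limit $\Lambda\to\infty$ can now be taken inside this integral. To see this, we anticipate from section \ref{fprop} that $\hat R=\tO(\ell^{-2})$ and $\hat w=m/|\ell|+\tO(\ell^{-2})$. The term $m/|\ell'|$ in the region $|\ell'|>\Lambda$ drops out of \eqref{F} by the angular integration. At each order in $\lambda_f$, the cutoff thus changes $\hat a$ and $\hat B$ by $\tO(\Lambda^{-1})$, and in \eqref{subtract} this multiplies at most logarithms. The renormalized expectation value is therefore
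\begin{equation}\label{T}
T\equiv-\frac{4\pi}{k_f}\langle J_f\rangle=\lim_{\Lambda\to\infty}\oint\big(\ell\hat B-2\lambda_f|\ell|\hat a\big)\,,
\end{equation}
evaluated on the solution of \eqref{F} with no cutoff.

\section{Exact Propagators}\label{props}

In this section we introduce a first-order system, solve it, and build both propagators from the solution. The scalar propagator will be a product of two first-order factors. The fermion propagator will contain the same factors in the opposite order, as in a Darboux transformation.

\subsection{A Common System}

Let $\lambda$ be any complex number and $\mu=1-\lambda$. For upper triangular matrices $a(\ell)$ and $v(\ell)$, set
\begin{equation}\label{XY}
X=a+Pv-\xi\,,\qquad Y=a+vP+\xi\,,
\end{equation}
and consider the equations
\begin{equation}\label{M}
Y\dot v+\dot vX=\lambda\,,\qquad X\dot a+\dot aY=\mu P\,.
\end{equation}
On the diagonal we take $a_0=\mu|P|$ and $v_0=\lambda|P|/P$, so that $X_0=|P|-\xi$ and $Y_0=|P|+\xi$. Off the diagonal we look for regular solutions with
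\begin{equation}\label{bc}
\hat a=m+\tO(\ell^{-1})\,,\qquad \ell\,\hat v=-m+\tO(\ell^{-1})
\end{equation}
for some constant matrix $m$.

In this section we define $\rho$ and $R$ by
\begin{equation}\label{syl}
Y\rho+\rho X=1\,,\qquad XR+RY=P\,,
\end{equation}
and check later that they agree with the matrices of section \ref{models}. These equations are solved entry by entry, in increasing order of $j-i$. The coefficient of the unknown entry is $|P_i|+|P_j|\pm(\xi_j-\xi_i)$, whose modulus is at least $q_{ij}>0$. So the solution is unique, and \eqref{M} says that $\dot v=\lambda\rho$ and $\dot a=\mu R$. The entries of $R$ are regular, and those of $\rho$ are sums of regular functions divided by one $|P_k|$. From \eqref{bc},
\begin{equation}\label{decay}
\hat X,\ \hat Y=\tO(\ell^{-1})\,,\qquad\hat R=\tO(\ell^{-2})\,,\qquad\hat\rho=\tO(\ell^{-3})\,.
\end{equation}

\subsection{Solution of the System}\label{solve}

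We use induction on $j-i$. Fix $i<j$, choose square roots $\alpha_k^2=P_k$, and set
\begin{equation}
q=q_{ij}\,,\quad\delta=\xi_j-\xi_i\,,\quad\Omega=|P_i|+|P_j|\,,\quad y=\alpha_i\alpha_j\,,\quad r=\alpha_i\bar\alpha_j+\bar\alpha_i\alpha_j\,.
\end{equation}
The pair $(y,r)$ is defined up to a common sign, and $y$ is locally holomorphic. One finds $r^2+q^2=\Omega^2-\delta^2\equiv M^2$ and $\dot r=y\,\Omega/(2|P_iP_j|)$. Define angles $\beta,\chi\in(-\frac\pi2,\frac\pi2)$ by
\begin{equation}
\Omega\pm\delta=Me^{\pm\ii\beta}\,,\qquad q\pm\ii r=Me^{\pm\ii\chi}\,.
\end{equation}
The $(i,j)$ entries of \eqref{M} are
\begin{equation}\label{lin}
\dot a_{ij}=-\frac{\mu}{\Omega+\delta}\big(\dot\Omega\,a_{ij}+\dot r\,y\,v_{ij}\big)+h_1\,,\qquad
\dot v_{ij}=-\frac{\lambda}{\Omega-\delta}\Big(\dot\Omega\,v_{ij}+\frac{\dot r}{y}\,a_{ij}\Big)+h_2\,.
\end{equation}
The inhomogeneous terms involve only entries that are already known,
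\begin{align}
h_1&=-\frac{\mu}{\Omega+\delta}\sum_{i<k<j}(X_{ik}R_{kj}+R_{ik}Y_{kj})=\tO(\ell^{-4})\,,\notag\\
h_2&=-\frac{\lambda}{\Omega-\delta}\sum_{i<k<j}(Y_{ik}\rho_{kj}+\rho_{ik}X_{kj})=\tO(\ell^{-5})\,.
\end{align}

Suppose first that $h=0$. Substituting $a_{ij}=(\Omega+\delta)^{-\mu}U$ and $yv_{ij}=(\Omega-\delta)^{-\lambda}V$, with $U$ and $V$ functions of $r$, we get
\begin{equation}
\frac{dU}{dr}=-\mu M^{-2\lambda}V\,,\qquad\frac{dV}{dr}=-\lambda M^{-2\mu}U\,.
\end{equation}
These are solved by $V=(q\mp\ii r)^\lambda$, $U=\pm\ii(q\pm\ii r)^\mu$. Taking even and odd combinations, and multiplying one of them by $y$, we obtain a fundamental matrix for $(a_{ij},v_{ij})$,
\begin{equation}\label{Psi}
\Psi=\begin{pmatrix}e^{-\ii\mu\beta}\cos\mu\chi&-e^{-\ii\mu\beta}\,y\sin\mu\chi\\[2pt]
-e^{\ii\lambda\beta}\,y^{-1}\sin\lambda\chi&e^{\ii\lambda\beta}\cos\lambda\chi\end{pmatrix},\qquad
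\det\Psi=e^{\ii(\lambda-\mu)\beta}\,\frac qM\,.
\end{equation}
It is even under $(y,r)\to(-y,-r)$, and hence single-valued. Because $|r|\le2|y|$, both $\Psi$ and $\Psi^{-1}$ are locally bounded. Let
\begin{equation}
s=\sin\frac{\pi\lambda}{2}\,,\qquad c=\cos\frac{\pi\lambda}{2}\,,\qquad t=\frac cs\,.
\end{equation}
At large $\ell$ we have $\Psi\approx\left(\begin{smallmatrix}s&-c\ell\\-s/\ell&c\end{smallmatrix}\right)$, with corrections smaller by one power of $\ell$ in each entry. It follows that $\Psi^{-1}h=\tO(\ell^{-3})$.

For any constant $\kappa_{ij}$, a regular solution of \eqref{lin} is now
\begin{equation}\label{sol}
\begin{pmatrix}a_{ij}\\v_{ij}\end{pmatrix}=\Psi\left[\begin{pmatrix}\kappa_{ij}\\0\end{pmatrix}+\cC\big(\Psi^{-1}h\big)\right].
\end{equation}
By \eqref{est} it satisfies \eqref{bc}, with
\begin{equation}\label{mk}
m_{ij}=s\,\kappa_{ij}-c\;\cI(\Psi^{-1}h)_2\,.
\end{equation}
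This completes the induction. The solution is polynomial in the $\kappa$'s and entire in $\lambda$. All the estimates are uniform for $\lambda$ in compact sets.

\subsection{Scalar Propagator}\label{bprop}

We claim that
\begin{equation}\label{K}
K=(X-z)(Y+z)
\end{equation}
solves \eqref{B} for a suitable $\sigma$. The eigenvalues of $X$ and $Y$ have positive real parts, so $\av{(X-z)^{-1}}=\av{(Y+z)^{-1}}=\frac12$. Applying this to $(Y+z)K^{-1}$ and to $K^{-1}(X-z)$ gives
\begin{equation}\label{rt}
\tilde\rho=\tfrac12-Y\av{K^{-1}}=\av{K^{-1}}X-\tfrac12\,.
\end{equation}
Hence $\av{K^{-1}}$ is the matrix $\rho$ of \eqref{syl}. Liouville's theorem gives $\hat v=\lambda\,\cC\hat\rho$, and \eqref{est} gives $m=-\lambda\,\cI\hat\rho$. So all the definitions \eqref{bdefs} are respected.

Since $X-Y=\eta-2\xi$, the $z$-dependent terms on the two sides of \eqref{B} agree. At $z=0$, the $\bar\ell$ derivative of the right side is
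\begin{equation}
P+\lambda\Big([P,\tilde\rho]+(X-Y)\rho P-P\rho(X-Y)\Big)=\mu P+\lambda\big(X\rho P+P\rho Y\big)\,,
\end{equation}
where we used $\dot\eta=\lambda[P,\rho]$ and then \eqref{rt}. The derivative of the left side is
\begin{equation}
\dot XY+X\dot Y=\dot aY+X\dot a+\lambda\big(P\rho Y+X\rho P\big)\,.
\end{equation}
The two agree by the second equation in \eqref{M}.

By \eqref{decay}, both $P\rho$ and $\rho P$ equal $\ell/(2|\ell|)+\tO(\ell^{-1})$, and the off-diagonal part of $\tilde\rho$ is $\tO(\ell^{-2})$. The integrand in \eqref{B} is therefore $\tO(\ell^{-2})$, as promised. With $\sigma$ omitted, the two sides of \eqref{B} differ by an entire function which is $\tO(1)$. It is a constant, and we define $\sigma$ to be this constant. Letting $\ell\to\infty$ in \eqref{B} then gives
\begin{equation}\label{Kinf}
\hat K\big|_{z=0}\ \to\ \tau+[\xi,m]\,,\qquad\tau\equiv\sigma+\frac{m^2}{4}\,.
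\end{equation}

It remains to show that every $\sigma$ is obtained. At large $\ell$, with $r>0$, we have $\chi\approx\frac\pi2-q/r$ and $\ii\beta\approx\delta/r$. The first column of $\Psi$ thus has $a_{ij}+yv_{ij}\approx(cq-s\delta)/r$, and it contributes $cq-s\delta$ to the limit of $K_{ij}|_{z=0}$. Comparing with \eqref{Kinf} and \eqref{mk},
\begin{equation}\label{sk}
\sigma_{ij}=c\,q_{ij}\,\kappa_{ij}+(\text{terms involving only $\kappa$'s with smaller }j-i)\,.
\end{equation}
For $|\lambda|<1$ we have $c\neq0$, so we can solve for $\kappa$ in terms of $\sigma$. At fixed $\sigma$ the solution is analytic in this disc. Every loop term in \eqref{B} carries a factor of $\lambda$, so the Taylor coefficients of the solution are those found by iterating \eqref{B}. These are the planar diagrams. Their sum therefore converges for $|\lambda_b|<1$, and equals \eqref{K}.

\subsection{Fermion Propagator}\label{fprop}

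Now set $\lambda_f=\lambda-1=-\mu$. In \eqref{D} use the same matrix $a$, together with
\begin{equation}\label{ric}
B=[\xi,v]+av+va+vPv\,.
\end{equation}
The diagonal parts are the vacuum values given in section \ref{feq}. The choice \eqref{ric} makes the Dirac operator triangular,
\begin{equation}
\begin{pmatrix}1&v\\0&1\end{pmatrix}S^{-1}\begin{pmatrix}1&v\\0&1\end{pmatrix}=\begin{pmatrix}Y+z&0\\P&X-z\end{pmatrix}.
\end{equation}
Inverting this, we find
\begin{equation}
\begin{gathered}
S^{21}=-(X-z)^{-1}P\,(Y+z)^{-1}\,,\\
S^{11}=(Y+z)^{-1}+vS^{21}\,,\qquad S^{22}=(X-z)^{-1}+S^{21}v\,.
\end{gathered}
\end{equation}
Integrating $(X-z)S^{21}+S^{21}(Y+z)$ over $p^3$ shows that $-\av{S^{21}}$ is the matrix $R$ of \eqref{syl}. It follows that $w=1-vR-Rv$. The system \eqref{M} now gives
\begin{equation}
\dot a=-\lambda_fR\,,\qquad\dot B=Y\dot v+\dot vX+\dot av+v\dot a=\lambda-\lambda_f(Rv+vR)=1+\lambda_fw\,.
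\end{equation}
Off the diagonal these are the $\bar\ell$ derivatives of \eqref{F}.

We still have to match the behavior at infinity. The first equation in \eqref{F} follows from \eqref{bc}, \eqref{decay} and Liouville's theorem. For the second, expand \eqref{ric} as
\begin{equation}\label{Bhat}
\hat B=\{|P|,\hat v\}+\lambda\{|P|/P,\hat a\}+[\xi,\hat v]+\{\hat a,\hat v\}+\hat vP\hat v\,.
\end{equation}
This gives $\hat B=2\lambda_fm|\ell|/\ell+\tO(\ell^{-1})$, while $\hat w=m/|\ell|+\tO(\ell^{-2})$. Since $\cC(1/|\ell|)=2|\ell|/\ell$, the entire function $\hat B-\lambda_f\cC\hat w$ vanishes at infinity, and so it is zero.

For $|\lambda_f|<1$ we have $s\ne0$, so \eqref{mk} can be solved for $\kappa$ in terms of $m$. At fixed $m$ the solution is analytic in this disc. As in the scalar case, it is the convergent sum of the planar diagrams.

\section{Exact Gauge-Invariant Correlators}\label{correlators}

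\subsection{$\langle J_b\rangle$ and $\langle J_f\rangle$}

One solution of \eqref{M} describes both the scalar theory with source $\sigma$ and the fermionic theory with source $m$. We already know that $m=-4\pi\langle J_b\rangle/k_b$. To find $\langle J_f\rangle$ we evaluate \eqref{T}.

Let $\simeq$ denote equality up to terms that vanish at infinity, and up to constant multiples of $(\ell/|\ell|)^{\pm1}$, which average to zero. We have $|P|\simeq|\ell|\simeq\ell|P|/P$. Using \eqref{bc} in \eqref{Bhat} and in $K|_{z=0}=XY$ gives
\begin{align}
\ell\hat B+2\mu|\ell|\hat a&\simeq2|\ell|(\hat a+\ell\hat v)-[\xi,m]-m^2\,,\notag\\
\hat K\big|_{z=0}&\simeq2|\ell|(\hat a+\ell\hat v)\,.
\end{align}
By \eqref{Kinf}, $T=\tau-m^2$. We have obtained
\begin{equation}\label{dual}
-\frac{4\pi}{k_b}\langle J_b\rangle_\sigma=m\,,\qquad-\frac{4\pi}{k_f}\langle J_f\rangle_m=\sigma-\frac34m^2\,.
\end{equation}
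All the correlators of both theories are thus contained in the function $\tau(m)$, which we compute next.

\subsection{On-Shell Vertices}

For a complex vector $\zeta$, put $\ell=\zeta^1+\ii\zeta^2$, $\tilde\ell=\zeta^1-\ii\zeta^2$, $z=\ii\zeta^3$, and
\begin{equation}
\bp_k=\zeta+\bx_k\,,\qquad D_k=\bp_k^2=P_k(\tilde\ell+\bar x_k)-Z_k^2\,.
\end{equation}
From now on the momenta are generic, in the following sense. The $x_i$ are distinct, no three $\bx_i$ are collinear, and wherever three of the $D_k$ vanish, no fourth $D_k$ and no $P_k$ vanishes.

The matrix $\bK=K(z,\ell)+(\tilde\ell-\bar\ell)P$ has the off-diagonal entries of $K$, and its diagonal entries are the $D_k$. Let $C_{ij}$ be the complex curve $D_i=D_j=0$. On it we define the on-shell vertex
\begin{equation}\label{Fij}
F_{ij}=K_{ij}-\sum_{i<k<j}\frac{K_{ik}K_{kj}}{D_k}+\sum_{i<k<l<j}\frac{K_{ik}K_{kl}K_{lj}}{D_kD_l}-\cdots.
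\end{equation}
It is not holomorphic, because $K$ depends on $\bar\ell$. We now show that this dependence is a known phase.

Let $G=(Y+z)^{-1}\rho$. By \eqref{syl}, $KG=(X-z)\rho$ and $GK=1-\rho(Y+z)$. Differentiating \eqref{K} then gives $\dot K=P+\lambda(KGP-PGK)$. At fixed $\tilde\ell$ and $z$ this is
\begin{equation}\label{lax}
\dot\bK=\lambda\,(\bK GP-PG\bK)\,.
\end{equation}
Restrict all matrices to the indices $i,\dots,j$. Let $\mathsf r$ be the column vector with $\mathsf r_j=1$, $\mathsf r_i=0$ and $(\bK\mathsf r)_k=0$ for $i<k<j$. Let $\mathsf l$ be the row vector with $\mathsf l_i=1$, $\mathsf l_j=0$ and $(\mathsf l\bK)_k=0$ for $i<k<j$. On $C_{ij}$, back-substitution gives $\bK\mathsf r=F_{ij}e_i$ and $\mathsf l\bK=F_{ij}e_j^T$, where $e_i,e_j$ are basis vectors. In the derivative of $F_{ij}=\mathsf l\bK\mathsf r$ the terms with $\dot{\mathsf l}$ and $\dot{\mathsf r}$ therefore vanish. Using $\ell$ as a local coordinate on $C_{ij}$, we get from \eqref{lax}
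\begin{equation}\label{Fdot}
\dot F_{ij}=\lambda\big[(GP)_{jj}-(PG)_{ii}\big]F_{ij}=\lambda F_{ij}\,\frac{\partial}{\partial\bar\ell}\log\frac{|P_j|+Z_j}{|P_i|+Z_i}\,.
\end{equation}

To integrate this, write each null vector $\bp_k$ in terms of a spinor, $P_k=\alpha_k^2$, $Z_k=\alpha_k\gamma_k$, $\tilde\ell+\bar x_k=\gamma_k^2$. The bracket $[ij]=\alpha_i\gamma_j-\alpha_j\gamma_i$ obeys $[ij]^2=-q^2$. We fix the relative sign of the two spinors by $[ij]=\ii q$. The quantities $y$, $r$ and $\chi$ of section \ref{solve} are then single-valued on $C_{ij}$. Since $\gamma_k^2-\bar\alpha_k^2=\tilde\ell-\bar\ell$ for both $k=i$ and $k=j$,
\begin{equation}
(r+\ii q)(\bar\alpha_i+\gamma_i)-(\Omega-\delta)(\bar\alpha_j+\gamma_j)=\alpha_j\big[(\gamma_j^2-\bar\alpha_j^2)-(\gamma_i^2-\bar\alpha_i^2)\big]=0\,.
\end{equation}
In other words,
\begin{equation}\label{phase}
\frac{\bar\alpha_j+\gamma_j}{\bar\alpha_i+\gamma_i}=\frac{r+\ii q}{\Omega-\delta}=\ii\,e^{\ii\omega_{ij}}\,,\qquad\omega_{ij}\equiv\beta-\chi\,.
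\end{equation}
Note that $|\omega_{ij}|<\pi/2$, because $\sin|\beta|=|\delta|/M<q/M=\cos\chi$.

Now $|P_k|+Z_k=\alpha_k(\bar\alpha_k+\gamma_k)$, and $\alpha_k$ is holomorphic. So \eqref{Fdot} reads $\dot F_{ij}=\ii\lambda\dot\omega_{ij}F_{ij}$. This extends by continuity to points where $Y+z$ is not invertible. We conclude that
\begin{equation}
f_{ij}=e^{-\ii\lambda\omega_{ij}}F_{ij}
\end{equation}
is holomorphic on $C_{ij}$, except for simple poles at $D_k=0$ with $i<k<j$. The singularities at the points $P_k=0$ are removable, since $K$ is regular.

\subsection{The $n$-Point Functions}\label{recursion}

The function $f_{ij}$ is determined by its poles and its values at infinity, as in on-shell recursions for amplitudes \cite{BCFW}. Parameterize $C_{ij}$ by
\begin{equation}\label{theta}
\bp_i=-\frac{\bq_{ij}}{2}+\frac{\ii q}{2}\big(\mathbf e_1\cos\theta+\mathbf e_2\sin\theta\big)\,,\qquad\theta\in\mathbb C/2\pi\mathbb Z\,,
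\end{equation}
where $(\mathbf e_1,\mathbf e_2,\bq_{ij}/q)$ is a right-handed orthonormal frame. Then $d\zeta/d\theta=\bq_{ij}\times\bp_i/q$. In particular,
\begin{equation}\label{dl}
q\,\frac{d\ell}{d\theta}=\delta P_i-(x_j-x_i)Z_i=P_iZ_j-P_jZ_i=\ii q\,y\,.
\end{equation}

\paragraph{Values at infinity.}
As ${\rm Im}\,\theta\to\mp\infty$, $\ell$ grows like $e^{\pm\ii\theta}$. By \eqref{dl}, $y/\ell\to\pm1$, so that $\chi\to\pm\pi/2$ and $\beta\to0$. Every $D_k$ with $i<k<j$ diverges, while the entries $K_{kl}$ with $k<l$ stay bounded. Only the first term of \eqref{Fij} survives. This term is $K_{ij}|_{z=0}+z(x_i-x_j)v_{ij}$. Its first part tends to $\tau_{ij}-\delta\,m_{ij}$ by \eqref{Kinf}. Its second part tends to $(\delta\mp\ii q)m_{ij}$ by \eqref{bc} and \eqref{dl}. Thus
\begin{equation}\label{ends}
f_{ij}\ \to\ e^{\pm\ii\pi\lambda/2}\,(\tau_{ij}\mp\ii q\,m_{ij})\qquad\text{as}\quad{\rm Im}\,\theta\to\mp\infty\,.
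\end{equation}

\paragraph{Residues.}
For each $k$ the equations $D_i=D_k=D_j=0$ have the two solutions \eqref{zeta}, at angles that we call $\theta_{k\epsilon}$. Since $4\varrho\cdot{\rm Area}=q_{ik}q_{kj}q_{ij}$, at these points
\begin{equation}
\det(\bp_i,\bp_k,\bp_j)=\frac{\ii\epsilon}{2}\,q_{ik}q_{kj}q_{ij}\,,\qquad
\frac{dD_k}{d\theta}=\frac2q\det(\bp_i,\bp_k,\bp_j)=\ii\epsilon\,q_{ik}q_{kj}\,.
\end{equation}
Near such a point \eqref{Fij} factorizes, $F_{ij}\approx-F_{ik}F_{kj}/D_k$.

To convert this into a statement about $f_{ij}$, choose the spinors so that $[ik]=\ii q_{ik}$ and $[kj]=\ii q_{kj}$. The Vandermonde identity $[ik][kj][ij]=-2\det(\bp_i,\bp_k,\bp_j)$ gives $[ij]=\ii\epsilon q_{ij}$. Multiplying the ratios \eqref{phase} for $ik$ and $kj$ therefore gives $\epsilon$ times the ratio for $ij$. This means that $e^{\ii(\omega_{ik}+\omega_{kj}-\omega_{ij})}=-\ii\epsilon$. Each angle is smaller than $\pi/2$ in modulus, so
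\begin{equation}
\omega_{ik}+\omega_{kj}-\omega_{ij}=-\frac{\epsilon\pi}{2}\,.
\end{equation}
The residue is then
\begin{equation}\label{res}
\mathop{\rm Res}_{\theta=\theta_{k\epsilon}}f_{ij}=\frac{\ii\epsilon\,e^{-\ii\epsilon\pi\lambda/2}}{q_{ik}q_{kj}}\,f_{ik}f_{kj}\,.
\end{equation}
The direction singled out by the gauge has disappeared from both \eqref{ends} and \eqref{res}.

\paragraph{The recursion.}
Set $f_{ij}=q_{ij}\varphi_{ij}/s$, and let $b_{k\epsilon}$ be the value of $(1+\ii\epsilon t)\,\varphi_{ik}\varphi_{kj}$ at the point \eqref{zeta}. By \eqref{res} and Liouville's theorem,
\begin{equation}
q\,\varphi_{ij}={\rm const}+\frac12\sum_{k,\epsilon}b_{k\epsilon}\cot\frac{\theta-\theta_{k\epsilon}}{2}\,.
\end{equation}
The cotangents tend to $\pm\ii$ as ${\rm Im}\,\theta\to\mp\infty$. The two conditions \eqref{ends} are therefore
\begin{equation}
{\rm const}=s\,(c\,\tau_{ij}+s\,q\,m_{ij})\,,\qquad\frac12\sum_{k,\epsilon}b_{k\epsilon}=s\,(s\,\tau_{ij}-c\,q\,m_{ij})\,.
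\end{equation}
Solving them, we arrive at
\begin{align}
\varphi_{ij}(\theta)&=m_{ij}+\frac{1}{2q_{ij}}\sum_{k,\epsilon}b_{k\epsilon}\left(t+\cot\frac{\theta-\theta_{k\epsilon}}{2}\right),\label{rec1}\\
\tau_{ij}&=t\,q_{ij}\,m_{ij}+\frac{1+t^2}{2}\sum_{k,\epsilon}b_{k\epsilon}\,.\label{rec2}
\end{align}

Now keep only the sources $m_{i,i+1}$. Equation \eqref{rec2} for $\tau_{1n}$ attaches a signed triangle to the side $(1,n)$ of the polygon. Each use of \eqref{rec1} attaches a further signed triangle to a diagonal, and the process stops at the sides, where $\varphi_{i,i+1}=m_{i,i+1}$. Every signed triangulation is produced exactly once. For two points $\bp=\bp_i(\theta)$ and $\bp'=\bp_i(\theta')$, \eqref{theta} gives
\begin{equation}
\cot\frac{\theta-\theta'}{2}=\frac{\bq_{ij}\cdot(\bp\times\bp')}{q_{ij}\ \bp\cdot\bp'}\,.
\end{equation}
So for $n\ge3$ the coefficient of $m_{12}\cdots m_{n-1,n}$ in $\tau_{1n}$ is $(1+t^2)\cA_n(t)$, with $\cA_n$ as in \eqref{An}. For $n\ge4$ this is also the coefficient in $T=\tau-m^2$ and in $\sigma=\tau-m^2/4$. This proves \eqref{main}.

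\section{Analysis of the Results}\label{analysis}

\subsection{The Duality}

Equation \eqref{dual} holds for each order of the insertions. Summing over orders, it holds for ordinary functions $\sigma$ and $m$, as a power series in the sources. For $0<\lambda_b<1$, both $\lambda_b$ and $\lambda_f=\lambda_b-1$ lie inside their discs of convergence. It is thus an identity between two convergent sums of planar diagrams.

By large $N$ factorization, the sextic coupling replaces $\sigma$ by $\sigma+\lambda_6\langle J_b\rangle^2/(2N_b^2)$. With $k_f=-k_b$, \eqref{dual} becomes
\begin{equation}\label{dual6}
\frac{\delta W_b}{\delta\sigma}=-\frac{k_b}{4\pi}\,m\,,\qquad
\frac{\delta W_f}{\delta m}=\frac{k_b}{4\pi}\left[\sigma+\frac14\left(\frac{\lambda_6}{8\pi^2\lambda_b^2}-3\right)m^2\right].
\end{equation}
The first equation is the extremum condition in \eqref{legendre}, and the second is the derivative of \eqref{legendre} with respect to $m$. This establishes \eqref{legendre}. Reading it in one direction identifies the scalar correlators of the critical boson with those of the fermion, up to a contact term at three points. Reading it in the other identifies those of the critical fermion with those of the scalar theory, for every $\lambda_6$.

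\subsection{Dependence on the Coupling}

Let $n\ge4$. Individual terms of \eqref{An} have degree $2n-5$ in $t$, but the two weak coupling limits force many cancellations.

As $\lambda_f\to0$ we have $t\approx-\pi\lambda_f/2$, and \eqref{main} must reduce to $N_f$ times a free fermion loop. Hence $\cA_n(0)=0$, and the coefficient of $t$ in $\cA_n$ is
\begin{equation}
\cF_n=8(-1)^n\int\frac{d^3p}{(2\pi)^3}\ {\rm tr}\prod_{i=1}^n\frac{1}{\ii\gamma\cdot(\bp+\bx_i)}\,.
\end{equation}

Near $\lambda_b=0$, use the variable $\mathcal J=-8\langle J_b\rangle/N_b=2m/(\pi\lambda_b)$. By section \ref{bprop} the map $\sigma\mapsto\mathcal J$ is analytic in $\lambda_b$. Its linear term at $\lambda_b=0$ is $\sigma_{ij}/q_{ij}$, so its inverse is analytic too. Let $\cB_n$ be the coefficient of $\mathcal J_{12}\cdots\mathcal J_{n-1,n}$ in $\sigma_{1n}$ at $\lambda_b=0$. Up to normalization, this is the ordered $n$-point function of the ungauged critical boson. Since $t\approx2/(\pi\lambda_b)$, the polynomial $(1+t^2)\cA_n$ has degree at most $n-1$, and its coefficient of $t^{n-1}$ is $\cB_n$.

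It follows that $\cA_n/t$ is a polynomial of degree at most $n-4$, with extreme coefficients $\cF_n$ and $\cB_n$. For $n=4$ this says that $\cA_4=t\,\cF_4=t\,\cB_4$. For $n=5$ it gives
\begin{equation}\label{five}
\langle J_fJ_fJ_fJ_fJ_f\rangle=-\frac{k_f}{4\pi}\,t\,(1+t^2)\sum_{\rm orders}\big(\cF_5+t\,\cB_5\big)\,.
\end{equation}
This is a combination of the kind anticipated in \cite{Jain}. From $n=6$ on there are $n-5$ intermediate coefficients, which the two limits do not fix and which are given by \eqref{An}.

\subsection{Relation to Earlier Computations}

To second order \eqref{rec2} gives $\tau=t\,q\,m+(1+t^2)m^2$. Together with \eqref{dual6} this yields
\begin{align}
\langle J_bJ_b\rangle&=\frac{k_b}{4\pi t\,q}\,,&
\langle J_bJ_bJ_b\rangle&=\frac{k_b}{2\pi\,qq'q''}\left[\frac1t+\frac{1}{4t^3}\left(3-\frac{\lambda_6}{8\pi^2\lambda_b^2}\right)\right],\notag\\
\langle J_fJ_f\rangle&=\frac{k_f}{4\pi}\,t\,q\,,&
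\langle J_fJ_fJ_f\rangle&=-\frac{k_f}{2\pi}\,t^2\,.
\end{align}
The first line agrees with \cite{AGY}. The second agrees with \cite{GY}, including the contact term, once the opposite orientation is taken into account. Those papers extended their results from collinear momenta by assuming that the symmetries are restored in the continuum limit. Here rotational invariance comes out of the computation, for every $n$. So does the cyclic symmetry of \eqref{An}, although the derivation treats one insertion differently from the others.

The relation $\cA_4=t\,\cF_4$ reproduces the known fact that the 4-point function is proportional to that of the free fermion \cite{TZ}. As a check of \eqref{An} at momenta that are not coplanar, take a regular tetrahedron with unit edges. On each diagonal the two terms with equal signs have $e^{\ii(\theta-\theta')}=-3^{\pm1}e^{\ii\vartheta}$, where $\cos\vartheta=1/3$. The coefficient of $t$ in $\cA_4$ then comes out to be $2/3$. For the same momenta the scalar bubble and triangle integrals equal $1/8$, and the box equals $1/6$ (see \cite{Yacoby}). Direct evaluation gives $\cF_4=4\cdot\frac16$ and $\cB_4=2-8\cdot\frac16$, and both equal $2/3$.

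\subsection{Comments on Currents and on Finite $N$}

We have computed only correlators of the scalar operator. The product of two such operators contains every even-spin current with a non-zero coefficient \cite{MZ}. Granting the usual operator product expansion of the planar theory, our result therefore extends the duality to all correlators of these currents at separated points. It would be useful to obtain those correlators directly, together with the odd-spin ones and the contact terms. The natural way to try is to let $f_{ij}$ grow at the two ends of $C_{ij}$.

Formula \eqref{An} has the form of a tree amplitude with two cubic vertices, of weights $1\pm\ii t$. This resembles the chiral and anti-chiral vertices proposed for the dual high-spin gravity theory \cite{Skvortsov,AKK}, but we have not derived a relation between them. Finally, everything above relies on planar factorization, and it leaves open the conjecture of \cite{AGY} for finite $N$.

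\end{document}
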